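\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem*{propA}{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand\ta{\mathtt{a}}
\newcommand\tb{\mathtt{b}}
\newcommand\tc{\mathtt{c}}
\newcommand\ew{\varepsilon}
\newcommand\RRR{\mathcal{R}}
\newcommand\SSS{\mathcal{S}}
\newcommand\HHH{\mathcal{H}}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Braid monoids with no finite presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid group, monoid presentation, factor reversing, cancellativity, Ore monoid, growth series}

\subjclass{20M05, 20F36}

\begin{abstract}
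Let $\Sigma_n$ be the submonoid of the braid group $B_{n+1}$ generated by $\sigma_1$, $\sigma_1\sigma_2$, \dots, $\sigma_1\sigma_2\cdots\sigma_n$. We prove that $\Sigma_n$ is finitely presented only for $n\le2$. This answers a question of Dehornoy, Digne, Godelle, Krammer and Michel, and refutes a conjecture of Gobet. The proof determines the relations of $\Sigma_3$, by applying factor reversing to a presentation in which one pair of letters begins infinitely many relations.
\end{abstract}

\maketitle

A braid group is the group of fractions of several different monoids. Write $\sigma_1,\dots,\sigma_n$ for the Artin generators of $B_{n+1}$, put $\rho_i:=\sigma_1\sigma_2\cdots\sigma_i$, and let $\Sigma_n$ be the submonoid generated by $\rho_1,\dots,\rho_n$. The monoid $\Sigma_2$ is defined by the single relation $\rho_1\rho_2\rho_1=\rho_2^2$, and it is a standard example of a Garside monoid, distinct from both the classical and the dual braid monoid. In \cite[Chapter~IX, Question~30]{DDGKM}, Dehornoy, Digne, Godelle, Krammer and Michel ask whether $\Sigma_n$ admits a finite presentation in general, and whether it is a Garside monoid. Gobet \cite{Gob} answered the second question: $\Sigma_n$ is an Ore monoid with group of fractions $B_{n+1}$, but it is not a Garside monoid for $n\ge3$. As for the first one, he showed that the relations of the monoid
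\begin{equation*}
\HHH_n^+:=\big\langle\,\rho_1,\dots,\rho_n\ \big\vert\ \rho_1\rho_j\rho_i=\rho_{i+1}\rho_j\ \text{ for }1\le i<j\le n\,\big\rangle^+
\end{equation*}
present $B_{n+1}$ as a group, and conjectured that $\HHH_n^+$ is cancellative and isomorphic to $\Sigma_n$. To our knowledge, the question has remained open. Here we answer it in the negative:

\begin{propA}
For $n\ge3$, the monoid $\Sigma_n$ admits no finite presentation, and the monoid $\HHH_n^+$ is neither left nor right cancellative.
\end{propA}

The obstruction appears with four strands, where we describe it completely:

\begin{propA}
In terms of $\ta:=\rho_1$, $\tb:=\rho_2$ and $\tc:=\rho_3$, the monoid $\Sigma_3$ has the presentation
\begin{equation*}
\big\langle\,\ta,\tb,\tc\ \big\vert\ \ta\tb\ta=\tb\tb,\ \ta\tc\ta=\tb\tc,\ \ta\tc\tb=\tc\tc,\ \tb\ta^k\tc\tb\ta=\tc\ta^k\tc\tb\ \text{ for }k\ge2\,\big\rangle^+,
\end{equation*}
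and none of these relations follows from the others.
\end{propA}

The main step is to prove that the monoid so presented is left cancellative. Infinitely many of its relations have the form $\tb...=\tc...$, so the criteria designed for complemented presentations do not apply. We follow the approach of Dehornoy~\cite{Deh}: allow any number of relations for a pair of initial letters, compare the reversing grids built from one letter and the two sides of one relation, and pass to arbitrary words by two nested inductions. The criterion of \cite{Deh} asks for equivalent grids, a requirement that fails here (Remark~\ref{R:Strict}). We relax it in two ways. First, the new grid need only divide the given common multiple, as in the cube condition of \cite{Dgp}. Second, the induction hypothesis may be used during the local verification, as in Garside's original argument \cite{Gar} and in Ishibe's work on monoids without least common multiples \cite{Ish}. The second change lets us treat all values of $k$ at once.

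\section{Factorizing through reversing grids}\label{S:Criterion}

We first recall reversing grids and say what it means for an equality to factor through one (Section~\ref{SS:Grids}). We then state and prove the variant of the criterion of \cite{Deh} that we need (Section~\ref{SS:Criterion}).

\subsection{Grids and common multiples}\label{SS:Grids}

Throughout this section, $(\SSS,\RRR)$ is a monoid presentation, possibly infinite, and $M$ is the monoid it defines. We make two assumptions. First, the two sides of each relation are nonempty and begin with distinct letters. Second, each letter $s$ has a positive integer \emph{weight} $\lambda(s)$, and the two sides of each relation have the same total weight. Thus $\lambda$ extends to a homomorphism from $M$ to $(\mathbb{N},+)$ that vanishes only at~$1$.

We use $s,t$ for letters, $u,v,w$ for words, $\ew$ for the empty word, and $e,f,g,h$ for elements of $M$. In a product in $M$, a word stands for the element it represents. We say that $f$ \emph{divides} $g$ if $g$ lies in $fM$.

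Following \cite{Deh}, a \emph{tile} from $(s,t)$ is a rectangle with left edge $s$, top edge $t$, bottom edge $v_0$ and right edge $u_0$, such that either $sv_0=tu_0$ is a relation of $\RRR$, or $s$ equals $t$ and $u_0,v_0$ are empty. There are also trivial tiles, in which two opposite edges are labeled $\ew$ and the other two carry the same letter, or~$\ew$. A \emph{grid from $(u,v)$ to $(u_1,v_1)$} is a finite rectangular assembly of matching tiles whose left, top, right and bottom edges read $u$, $v$, $u_1$ and $v_1$. In that case $uv_1=vu_1$ holds in $M$. Right reversing is \emph{complete} if, whenever $u$ and $v$ represent the same element, there is a grid from $(u,v)$ to $(\ew,\ew)$.

\begin{defi}
An equality $uf=vg$ in $M$ \emph{factors through} a grid from $(u,v)$ to $(u_1,v_1)$ if we have $f=v_1h$ and $g=u_1h$ for some $h$ in $M$. The \emph{weight} of the equality is $\lambda(uf)$. We write
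\[(s,f)\sim(t,g)\]
if $sf=tg$ holds and factors through a tile from $(s,t)$. The presentation is \emph{complete below $\ell$} if every equality $sf=tg$ of weight less than $\ell$ satisfies $(s,f)\sim(t,g)$.
\end{defi}

The relation $\sim$ is reflexive and symmetric. Our first assumption implies that $(s,f)\sim(s,g)$ means $f=g$. So completeness below $\ell$ allows left cancellation in every equality of weight less than $\ell$. It also reduces the existence of a grid to that of its first tile:

\begin{lemm}\label{L:First}
Assume that $(\SSS,\RRR)$ is complete below $\ell$.

{\rm(i)} Every equality $uf=vg$ of weight less than $\ell$ factors through a grid from $(u,v)$.

{\rm(ii)} An equality $su'f=tv'g$ of weight at most $\ell$ factors through a grid from $(su',tv')$ if, and only if, $(s,u'f)\sim(t,v'g)$ holds.
\end{lemm}

\begin{proof}
A grid from $(su',tv')$ consists of one tile and three grids, arranged as follows:
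\[
\begin{CD}
\cdot @>{t}>> \cdot @>{v'}>> \cdot\\
@V{s}VV @V{u_0}VV @VV{u_3}V\\
\cdot @>{v_0}>> \cdot @>{v_3}>> \cdot\\
@V{u'}VV @V{u_2}VV @VV{u_4}V\\
\cdot @>{v_2}>> \cdot @>{v_4}>> \cdot
\end{CD}
\]
If we have $f=v_2v_4e$ and $g=u_3u_4e$, then $h:=u_2v_4e=v_3u_4e$ satisfies $u'f=v_0h$ and $v'g=u_0h$. This gives the direct implication in (ii).

We prove (i) and the converse implication together, by induction on the weight. If $u$ or $v$ is empty, trivial tiles suffice. Otherwise, write $u=su'$ and $v=tv'$. In both situations we have a top left tile and an element $h$ satisfying $u'f=v_0h$ and $u_0h=v'g$. These equalities have smaller weight. So they factor through a bottom left grid and a top right grid, say
\[f=v_2h_2,\quad h=u_2h_2,\qquad h=v_3h_3,\quad g=u_3h_3.\]
The equality $u_2h_2=v_3h_3$ also has smaller weight, so it factors through a bottom right grid, say $h_2=v_4e$ and $h_3=u_4e$. We obtain $f=v_2v_4e$ and $g=u_3u_4e$.
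\end{proof}

\subsection{The criterion}\label{SS:Criterion}

The local condition involves one letter and one relation, read in either direction:
\begin{equation}\label{E:Local}\tag{$\diamondsuit_\ell$}
\parbox{108mm}{If $s$ is a letter, $w=w'$ is a relation, and an equality $sf=wh$ of weight~$\ell$ factors through a grid from $(s,w)$, then $sf=w'h$ factors through a grid from $(s,w')$.}
\end{equation}

\begin{prop}\label{P:Crit}
Assume that, for every $\ell$, completeness below $\ell$ implies \eqref{E:Local}. Then $(\SSS,\RRR)$ is complete below every $\ell$, right reversing is complete, and $M$ is left cancellative.
\end{prop}

\begin{proof}
Completeness below $1$ is vacuous. Assume completeness below $\ell$, and let $sf=tg$ have weight $\ell$. Choose words $u,v$ representing $f,g$, and a derivation $t_0v_0,\dots,t_dv_d$ from $su$ to $tv$ in which each step applies one relation. We show $(s,f)\sim(t_i,v_i)$ by induction on $i$, viewing $v_i$ as an element of $M$.

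This is clear for $i=0$. If the step from $i$ to $i+1$ does not involve the first letter, the pair $(t_i,v_i)$ is unchanged. Otherwise, the step replaces a prefix $w$ by $w'$, where $w=w'$ is a relation. Let $h$ be the element represented by the remaining suffix. By Lemma~\ref{L:First}(ii), the equality $sf=wh$ factors through a grid from $(s,w)$. By \eqref{E:Local}, the equality $sf=w'h$ factors through a grid from $(s,w')$. By Lemma~\ref{L:First}(ii) again, we have $(s,f)\sim(t_{i+1},v_{i+1})$.

So the presentation is complete below $\ell+1$, hence below every integer, and $M$ is left cancellative. Finally, if $u$ and $v$ represent the same element, the equality $u\cdot1=v\cdot1$ factors through a grid by Lemma~\ref{L:First}(i). The right and bottom edges of this grid have weight zero, so they are empty.
\end{proof}

We shall check the local condition in the following form.

\begin{lemm}\label{L:Trans}
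Assume that $(\SSS,\RRR)$ is complete below $\ell$ and that $\sim$ is transitive on the pairs $(s,f)$ satisfying $\lambda(sf)=\ell$. Then \eqref{E:Local} holds.
\end{lemm}

\begin{proof}
Write $w=tv$ and $w'=t'v'$. The tile associated with the relation $w=w'$ gives $(t,vh)\sim(t',v'h)$. So $(s,f)\sim(t,vh)$ implies $(s,f)\sim(t',v'h)$, and we apply Lemma~\ref{L:First}(ii).
\end{proof}

\section{Application to the monoids $\Sigma_n$}\label{S:Braids}

We apply Proposition~\ref{P:Crit} to an infinite presentation with three generators (Section~\ref{SS:Cancel}), identify the resulting monoid with $\Sigma_3$ (Section~\ref{SS:Four}), and then pass to an arbitrary number of strands (Section~\ref{SS:More}).

\subsection{An infinite presentation}\label{SS:Cancel}

From now on, $M$ is the monoid generated by $\ta,\tb,\tc$ subject to the relations
\begin{gather}
\ta\tb\ta=\tb\tb,\qquad \ta\tc\ta=\tb\tc,\qquad \ta\tc\tb=\tc\tc,\label{E:Short}\\
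\tb\ta^k\tc\tb\ta=\tc\ta^k\tc\tb\qquad\text{for }k\ge0.\label{E:Long}
\end{gather}
The relations \eqref{E:Short} are those of $\HHH_3^+$. With the weights $1,2,3$ for $\ta,\tb,\tc$, both assumptions of Section~\ref{S:Criterion} are satisfied. Our goal is:

\begin{prop}\label{P:Cancel}
The presentation \eqref{E:Short}--\eqref{E:Long} is complete below every integer. In particular, $M$ is left cancellative.
\end{prop}

We abbreviate $(\ta,f)\sim(\tb,g)$, $(\tb,f)\sim(\tc,g)$ and $(\ta,f)\sim(\tc,g)$ as $A(f,g)$, $B(f,g)$ and $C(f,g)$, respectively. Explicitly:
\begin{align*}
A(f,g)&\iff (f,g)=(x\ta h,\ xh)&&\text{for some $x$ in $\{\tb,\tc\}$ and some $h$},\\
B(f,g)&\iff (f,g)=(\ta^k\tc\tb\ta h,\ \ta^k\tc\tb h)&&\text{for some $k\ge0$ and some $h$},\\
C(f,g)&\iff (f,g)=(\tc\tb h,\ \tc h)&&\text{for some $h$}.
\end{align*}
These conditions imply $\ta f=\tb g$, $\tb f=\tc g$ and $\ta f=\tc g$, respectively, and each of them implies $\lambda(g)<\lambda(f)$. We have
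\begin{equation}\label{E:Rec}
B(f,g)\Rightarrow B(\ta f,\ta g)\qquad\text{and}\qquad A(f,g)\Rightarrow B(\tc f,\tc g).
\end{equation}
In the second implication, take $k=0$ if $x$ is $\tb$. If $x$ is $\tc$, use $\tc\tc=\ta\tc\tb$ and take $k=1$. Conversely, every pair that satisfies $B$ has at least one of the forms
\begin{equation}\label{E:Forms}
(\ta f_1,\ta g_1)\text{ with }B(f_1,g_1),\qquad (\tc f_1,\tc g_1)\text{ with }A(f_1,g_1),
\end{equation}
the first one for $k\ge1$ and the second one for $k=0$.

In the next three lemmas, \emph{we assume that the presentation is complete below $\ell$}. In weight less than $\ell$, we cancel on the left without further mention. We also use the following consequence of the description of $C$:
\begin{equation}\label{E:AC}
\text{if $\ta f=\tc g$ has weight less than $\ell$, then $\tc\tb$ divides $f$ and $\tc$ divides $g$.}
\end{equation}

\begin{lemm}\label{L:Peel}
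Assume $\lambda(f)<\ell$.

{\rm(i)} If $A(f,g)$ holds and a letter $x$ of $\{\tb,\tc\}$ divides $f$ or $g$, then we have $(f,g)=(x\ta h,xh)$ for some $h$.

{\rm(ii)} If $B(f,g)$ holds and $\ta$ divides $f$ or $g$, then $(f,g)$ has the first form of \eqref{E:Forms}.

{\rm(iii)} If $B(f,g)$ holds and $\tc$ divides $f$ or $g$, then $(f,g)$ has the second form of \eqref{E:Forms}.
\end{lemm}

\begin{proof}
We prove the three statements simultaneously, by induction on $\lambda(f)$.

(i) Write $(f,g)=(y\ta e,ye)$ with $y$ in $\{\tb,\tc\}$. We may assume $y\ne x$, so that $\{x,y\}$ is $\{\tb,\tc\}$. Suppose first $g=xh$. Completeness below $\ell$ gives $(y,e)\sim(x,h)$. By \eqref{E:Rec}, we deduce $(y,\ta e)\sim(x,\ta h)$, whence $f=y\ta e=x\ta h$.

Suppose now $f=xf'$. Then we have $(y,\ta e)\sim(x,f')$, that is, $B(\ta e,f')$ or $B(f',\ta e)$. Both entries have weight less than $\lambda(f)$, so (ii) applies. It gives $f'=\ta h$ with $(y,e)\sim(x,h)$. We obtain $f=x\ta h$ and $g=ye=xh$.

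(ii) We may assume $(f,g)=(\tc f_1,\tc g_1)$ with $A(f_1,g_1)$. By \eqref{E:AC}, the letter $\tc$ divides $f_1$ or $g_1$. By (i), we have $(f_1,g_1)=(\tc\ta h,\tc h)$ for some $h$, whence
\[(f,g)=(\tc\tc\ta h,\ \tc\tc h)=(\ta\cdot\tc\tb\ta h,\ \ta\cdot\tc\tb h).\]
As $B(\tc\tb\ta h,\tc\tb h)$ holds, this is the first form.

(iii) We may assume $(f,g)=(\ta f_1,\ta g_1)$ with $B(f_1,g_1)$. By \eqref{E:AC}, the element $\tc\tb$ divides $f_1$ or $g_1$. By (iii), we have $(f_1,g_1)=(\tc f_2,\tc g_2)$ with $A(f_2,g_2)$, and then $\tb$ divides $f_2$ or $g_2$. By (i), we have $(f_2,g_2)=(\tb\ta h,\tb h)$ for some $h$, whence
\[(f,g)=(\ta\tc\tb\ta h,\ \ta\tc\tb h)=(\tc\cdot\tc\ta h,\ \tc\cdot\tc h).\]
As $A(\tc\ta h,\tc h)$ holds, this is the second form.
\end{proof}

Neither form of \eqref{E:Forms} begins with $\tb$, so this letter needs a separate argument.

\begin{lemm}\label{L:BC}
If $B(f,g)$ holds with $\lambda(f)<\ell$, and $\tb$ divides $f$, then $\tc$ divides $f$.
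\end{lemm}

\begin{proof}
We use induction on $\lambda(f)$. We may assume $(f,g)=(\ta f_1,\ta g_1)$ with $B(f_1,g_1)$. Write $\ta f_1=\tb e$. Completeness below $\ell$ gives $A(f_1,e)$, so $\tb$ or $\tc$ divides $f_1$. By the induction hypothesis, $\tc$ divides $f_1$ in both cases, say $f_1=\tc f_2$.

We claim that $\tb$ divides $f_2$. Lemma~\ref{L:Peel}(i) for $(f_1,e)$ shows that $\ta$ divides $f_2$. Lemma~\ref{L:Peel}(iii) for $(f_1,g_1)$ shows that $f_2$ has the form $\tb\ta h$ or $\tc\ta h$. In the first case the claim is clear. In the second case, as $\ta$ divides $\tc\cdot\ta h$, \eqref{E:AC} implies that $\tc$ divides $\ta h$. A second use of \eqref{E:AC} gives $h=\tc\tb h'$ for some $h'$. Then \eqref{E:Long} with $k=1$ yields
\[f_2=\tc\ta\tc\tb h'=\tb\ta\tc\tb\ta h',\]
which proves the claim. Hence $f=\ta\tc f_2$ is a multiple of $\ta\tc\tb$, that is, of $\tc\tc$.
\end{proof}

\begin{lemm}\label{L:AllCases}
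The relation $\sim$ is transitive on the pairs $(s,f)$ satisfying $\lambda(sf)=\ell$.
\end{lemm}

\begin{proof}
Consider a chain $(s,f)\sim(t,g)\sim(s',f')$ of such pairs. The elements $f,g,f'$ have weight less than $\ell$. If $t$ equals $s$ or $s'$, two consecutive pairs coincide and there is nothing to prove.

Assume $s=s'\ne t$. We must prove $f=f'$. So it suffices to show that, in weight less than $\ell$, two pairs that satisfy the same condition $A$, $B$ or $C$ and agree in one entry are equal. For $C$, this is left cancellation. For $A$, Lemma~\ref{L:Peel}(i) lets us write the pairs as $(x\ta h,xh)$ and $(x\ta h',xh')$ with the same letter $x$, and cancellation gives $h=h'$. For $B$, Lemma~\ref{L:Peel}(ii)--(iii) shows that the two pairs have a common form in \eqref{E:Forms}. After cancelling the first letter, we conclude by induction on the weight for the first form, and by the case of $A$ for the second one.

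Assume now that $s,t,s'$ are pairwise distinct. Denote the three pairs by $(\ta,f_\ta)$, $(\tb,f_\tb)$ and $(\tc,f_\tc)$. We must show that any two of the conditions
\[A(f_\ta,f_\tb),\qquad B(f_\tb,f_\tc),\qquad C(f_\ta,f_\tc)\]
imply the third one.

Suppose that $A$ and $B$ hold. By $A$, one of $\tb,\tc$ divides $f_\tb$, so $\tc$ does by Lemma~\ref{L:BC}. Lemma~\ref{L:Peel}(iii) gives $(f_\tb,f_\tc)=(\tc e,\tc h)$ with $A(e,h)$, whence $\ta e=\tb h$. Lemma~\ref{L:Peel}(i) then gives $f_\ta=\tc\ta e=\tc\tb h$. So $C$ holds.

Suppose that $B$ and $C$ hold, with $(f_\ta,f_\tc)=(\tc\tb h,\tc h)$. Lemma~\ref{L:Peel}(iii) gives $f_\tb=\tc e$ with $A(e,h)$. We deduce $f_\ta=\tc\tb h=\tc\ta e$. So $A$ holds.

Suppose that $A$ and $C$ hold, with $(f_\ta,f_\tc)=(\tc\tb h,\tc h)$. Lemma~\ref{L:Peel}(i) gives $(f_\ta,f_\tb)=(\tc\ta e,\tc e)$ for some $e$. Cancelling $\tc$, we obtain $\ta e=\tb h$, whence $A(e,h)$ by completeness below $\ell$. So $B$ holds by \eqref{E:Rec}.
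\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Cancel}]
By Lemmas~\ref{L:AllCases} and~\ref{L:Trans}, completeness below $\ell$ implies \eqref{E:Local}. So Proposition~\ref{P:Crit} applies.
\end{proof}

\begin{rema}\label{R:Strict}
The criterion of \cite{Deh} requires every grid from $(s,w)$ to have a counterpart from $(s,w')$ whose edges represent the same elements. This fails for the letter $\ta$ and the relation $\tb\tb=\ta\tb\ta$. The only grid from $(\ta,\ta\tb\ta)$ has an empty right edge. Starting from $(\ta,\tb\tb)$, we may use the tile of $\ta\tc\ta=\tb\tc$ and then a tile of \eqref{E:Long}, which produces the right edge $\ta^k\tc\tb\ta$.
\end{rema}

\subsection{The case of four strands}\label{SS:Four}

We now compare $M$ with the braid group. Right cancellativity will follow from left cancellativity, thanks to a central element.

\begin{lemm}\label{L:Central}
In $\HHH_3^+$, hence also in $M$, the element $z:=\tc^4$ is central, and every element divides a power of $z$.
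\end{lemm}

\begin{proof}
Using only \eqref{E:Short}, we find
\begin{equation}\label{E:Cube}
\tc^3=\ta\tc\tb\tc=\ta\tc\ta\tc\ta=\tb\tc\tc\ta\qquad\text{and}\qquad \ta\tc^3=\ta\tc\ta\tc\tb=\tb\tc\tc\tb.
\end{equation}
We deduce
\[\ta\tc^4=\ta\tc\cdot\tb\tc\tc\ta=\tc^4\ta\qquad\text{and}\qquad \tb\tc^4=\ta\tc\cdot\ta\tc^3=\ta\tc\cdot\tb\tc\tc\tb=\tc^4\tb,\]
so $z$ is central. By \eqref{E:Cube}, each letter $s$ divides $z$, say $se=z$. Then $ff'=z^m$ implies $sf\cdot f'e=z^{m+1}$, and we conclude by induction on the length of a word.
\end{proof}

\begin{prop}\label{P:Iso}
Mapping $\ta,\tb,\tc$ to $\rho_1,\rho_2,\rho_3$ defines an isomorphism from $M$ onto $\Sigma_3$.
\end{prop}

\begin{proof}
Assume $gf=hf$ in $M$. By Lemma~\ref{L:Central}, we have $gz^m=hz^m$ for some $m$, hence $z^mg=z^mh$, and $g=h$ by Proposition~\ref{P:Cancel}. Thus $M$ is cancellative. Moreover, any two elements divide a common power of $z$. By Ore's theorem \cite[Section~1.10]{ClP}, a cancellative monoid in which any two elements have a common right multiple embeds in a group. Hence $M$ embeds in the group $G$ presented by \eqref{E:Short}--\eqref{E:Long}. It remains to identify $G$ with $B_4$.

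In a braid group, we have
\begin{equation}\label{E:Shift}
\sigma_{i+1}\rho_j=\rho_j\sigma_i\qquad\text{for }1\le i<j.
\end{equation}
This gives $\rho_1\rho_j\rho_i=\rho_{i+1}\rho_j$ for $i<j$, that is, \eqref{E:Short}. As $\sigma_3$ commutes with $\rho_1$, it also gives
\[\rho_3\rho_1^k\rho_3\rho_2=\rho_2\rho_1^k\sigma_3\rho_3\rho_2=\rho_2\rho_1^k\rho_3\sigma_2\rho_2=\rho_2\rho_1^k\rho_3\rho_2\rho_1,\]
that is, \eqref{E:Long}. So we have a homomorphism from $G$ to $B_4$.

Conversely, put $s_1:=\ta$, $s_2:=\ta^{-1}\tb$ and $s_3:=\tb^{-1}\tc$ in $G$. After cancelling $s_1$ on the left, the relations \eqref{E:Short} become
\[s_1s_2s_1=s_2s_1s_2,\quad s_1s_2s_3s_1=s_2s_1s_2s_3,\quad s_1s_2s_3s_1s_2=s_2s_3s_1s_2s_3.\]
Given the first one, the second one reduces to $s_3s_1=s_1s_3$. The third one then reads $s_2s_1\cdot s_2s_3s_2=s_2s_1\cdot s_3s_2s_3$. So $s_1,s_2,s_3$ satisfy the braid relations, and $\sigma_i\mapsto s_i$ defines the inverse homomorphism.
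\end{proof}

We can now prove the second statement announced at the beginning of the paper.

\begin{prop}\label{P:Minimal}
The relations \eqref{E:Short} and the relations \eqref{E:Long} with $k\ge2$ form a presentation of $\Sigma_3$ in which no relation follows from the others. The monoid $\Sigma_3$ admits no finite presentation.
\end{prop}

\begin{proof}
The cases $k=0$ and $k=1$ of \eqref{E:Long} follow from \eqref{E:Short}, since we have
\[\tb\tc\tb\ta=\ta\tc\ta\tb\ta=\ta\tc\tb\tb=\tc\tc\tb\qquad\text{and}\qquad\tb\ta\tc\tb\ta=\tb\tc\tc\ta=\tc^3=\tc\ta\tc\tb.\]
By Proposition~\ref{P:Iso}, the listed relations therefore present $\Sigma_3$.

Only one relation applies to each of the words $\tb\tb$, $\tb\tc$, $\tc\tc$, so no relation of \eqref{E:Short} can be omitted. Fix $k\ge2$, and consider the chain
\begin{equation}\label{E:Class}
\tc\ta^{k-1}\tc\tc\ \longleftrightarrow\ \tc\ta^k\tc\tb\ \longleftrightarrow\ \tb\ta^k\tc\tb\ta\ \longleftrightarrow\ \tb\ta^{k-1}\tc\tc\ta.
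\end{equation}
The sides of the relations are $\ta\tb\ta$, $\tb\tb$, $\ta\tc\ta$, $\tb\tc$, $\ta\tc\tb$, $\tc\tc$, and the words $\tb\ta^j\tc\tb\ta$ and $\tc\ta^j\tc\tb$. In each outer word of \eqref{E:Class}, the only such factor is one occurrence of $\tc\tc$. In each inner word, the only such factors are one occurrence of $\ta\tc\tb$ and the whole word. So \eqref{E:Class} displays an entire equivalence class, together with all applications of relations inside it. Removing the relation \eqref{E:Long} of index $k$ disconnects this class, so that relation does not follow from the others.

A finitely presented monoid has a finite presentation on every finite generating set. If $\Sigma_3$ had one on $\ta,\tb,\tc$, its relations would follow from finitely many of ours. These would then imply all the others, which we have just excluded.
\end{proof}

Completeness also describes the common multiples of the generators, and this is enough to count the elements of $\Sigma_3$. Note that the weight of a braid in $\Sigma_3$ is its number of crossings.

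\begin{coro}\label{C:Growth}
{\rm(i)} The right ideal $\tb\Sigma_3\cap\tc\Sigma_3$ is generated by the elements $\tc\ta^k\tc\tb$ with $k\ge0$, and it is not finitely generated.

{\rm(ii)} The series $F:=\sum_{f\in\Sigma_3}q^{\lambda(f)}$ is given by
\[\frac1F=1-q-q^2-q^3+q^4+q^5+q^6-\frac{q^{15}}{1-q+q^6}.\]
\end{coro}

\begin{proof}
Identify $\Sigma_3$ with $M$, and put $I:=\tb M\cup\tc M$ and $J:=\bigcup_{k\ge0}\ta^k\tc\tb M$. By Proposition~\ref{P:Cancel}, we have
\[\ta M\cap\tb M=\tb I,\qquad \tb M\cap\tc M=\tc J,\qquad \ta M\cap\tc M=\tc\tc M.\]
For $k\ge2$ and $j\ne k$, no word of \eqref{E:Class} begins with $\tc\ta^j\tc\tb$, so $\tc\ta^j\tc\tb$ does not divide $\tc\ta^k\tc\tb$. This proves (i).

By \eqref{E:Rec} and \eqref{E:Forms}, we have $J=\ta J\cup\tc I$. The intersection $\ta J\cap\tc I$ lies in $\ta M\cap\tc M$ and contains $\ta\tc\tb M=\tc\tc M$, so it equals $\tc\tc M$. Lemma~\ref{L:Peel}(iii) gives $J\cap\tc M=\tc I$, whence $\ta M\cap\tb M\cap\tc M=\tc\tc I$. Let $F_I$ and $F_J$ be the series counting $I$ and $J$. Inclusion--exclusion yields
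\begin{gather*}
F_I=(q^2+q^3)F-q^3F_J,\qquad F_J=qF_J+q^3F_I-q^6F,\\
F-1=(q+q^2+q^3)F-q^2F_I-q^3F_J-q^6F+q^6F_I.
\end{gather*}
The first two equations give $F_J=q^5F/(1-q+q^6)$. Substituting in the third one gives (ii).
\end{proof}

\subsection{More strands}\label{SS:More}

Additional generators cannot help to derive the relations of $\Sigma_3$:

\begin{lemm}\label{L:Restrict}
Assume $m\le n$, and let $\RRR$ be a set of defining relations for $\Sigma_n$ in terms of $\rho_1,\dots,\rho_n$. Then the relations of $\RRR$ that involve only $\rho_1,\dots,\rho_m$ present $\Sigma_m$.
\end{lemm}

\begin{proof}
By \cite{Gar}, two positive words in the letters $\sigma_i$ that represent the same braid are connected by the positive braid relations. Hence they involve the same letters. It follows that two nonempty words in the letters $\rho_i$ that represent the same braid have the same largest index. So an $\RRR$-derivation between two words in $\rho_1,\dots,\rho_m$ passes only through such words, and uses only relations in these letters.
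\end{proof}

This leads to our main result.

\begin{prop}\label{P:Main}
The monoid $\Sigma_n$ is finitely presented if, and only if, $n\le2$ holds. For $n\ge3$, the monoid $\HHH_n^+$ is neither left nor right cancellative.
\end{prop}

\begin{proof}
For $n\ge3$, a finite presentation of $\Sigma_n$ would give one in terms of $\rho_1,\dots,\rho_n$. Lemma~\ref{L:Restrict} would then give a finite presentation of $\Sigma_3$, contradicting Proposition~\ref{P:Minimal}. Applied to the presentation of $\Sigma_3$, the same lemma recovers the known facts that $\Sigma_1$ is free and that $\Sigma_2$ is defined by $\ta\tb\ta=\tb\tb$.

Assume $n\ge3$. Every defining relation of $\HHH_n^+$ other than \eqref{E:Short} contains a letter $\rho_j$ with $j\ge4$ on both sides. So \eqref{E:Class} with $k=2$ shows that $f:=\tb\ta\tc\tc\ta$ and $g:=\tc\ta\tc\tc$ are distinct in $\HHH_n^+$. However, \eqref{E:Short}, \eqref{E:Cube} and Lemma~\ref{L:Central} give
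\[f\cdot\tc\tb=\tb\ta\tc^4=\tc^4\tb\ta\qquad\text{and}\qquad g\cdot\tc\tb=\tc\cdot\tb\tc\tc\tb\cdot\tb=\tc\cdot\tb\tc\tc\ta\cdot\tb\ta=\tc^4\tb\ta,\]
so right cancellation fails. By Lemma~\ref{L:Central}, the element $\tc\tb$ divides some power $z^m$, which commutes with $f$ and $g$. We obtain $z^mf=z^mg$, so left cancellation fails too.
\end{proof}

For $n\ge4$, we have shown that infinitely many relations are needed, but we have not determined them. There is a natural candidate. For $0\le p<m\le n$, define sets of words by
\[W_{0,m}:=\{\ew\},\qquad W_{p,m}:=\{\rho_i\mid i<p\}^*\,\{\rho_j\mid j\ge m\}\,W_{p-1,m-1}\quad\text{for }p\ge1.\]
For $p\ge1$, the braid $\sigma_{p+1}\cdots\sigma_m$ commutes with $\rho_i$ for $i<p$. By \eqref{E:Shift}, moving it to the right of $\rho_j$ with $j\ge m$ lowers its indices by one. Hence $\Sigma_n$ satisfies
\begin{equation}\label{E:General}
\rho_p\,w\,\rho_{m-p}=\rho_m\,w\qquad\text{for $1\le p<m\le n$ and $w$ in $W_{p,m}$}.
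\end{equation}
The case $p=1$ gives the relations of $\HHH_n^+$, and the case $(p,m)=(2,3)$ includes \eqref{E:Long}. So the relations \eqref{E:General} present $\Sigma_n$ for $n\le3$.

\begin{ques}
Do the relations \eqref{E:General} present $\Sigma_n$ for every $n$?
\end{ques}

\end{document}
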